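\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\!\log}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}

\begin{document}

\title{Explicit Gaps for Minimal Log Discrepancies of Tame Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

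\begin{abstract}
Let $E$ compute a minimal log discrepancy that is at most one. Suppose that, on an abelian cover of the singularity, the graded ring of $E$ has bounded multiplicity, or is finite of arbitrary degree over a polynomial ring with bounded ramification. We prove an explicit gap below every rational number and the ascending chain condition, in all dimensions. The gap conjecture for arbitrary $E$ is not proved here.
\end{abstract}

\maketitle

Two conjectures predict how the minimal log discrepancies of a fixed dimension are distributed:
\begin{itemize}
\item {\bf Ascending chain condition (Shokurov)}: If the boundary coefficients lie in a fixed DCC set, then the minimal log discrepancies contain no infinite strictly increasing sequence.
\item {\bf The $1$-gap conjecture}: There is an $\epsilon>0$, depending only on the dimension, such that no singularity has minimal log discrepancy in $(1-\epsilon,1)$.
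\end{itemize}
The second is a special case of the first, and both are open from dimension four on. Known cases include
\begin{itemize}
\item surfaces by \cite{Ale}, and the gap for threefolds by \cite{Jia}, with the optimal constant $1/13$ by \cite{LX},
\item toric pairs by \cite{Bor} and \cite{Amb}, and quotient singularities by \cite{NS},
\item exceptional singularities by \cite{HLS}, and
\item varieties of fixed Gorenstein index with finite coefficient sets by \cite{Nak}; see \cite{CL} for recent work on bounded families.
\end{itemize}
We treat singularities whose minimal log discrepancy is at most one and is computed by a \emph{$d$-tame} divisor (Definition \ref{TAME}). The Gorenstein index is arbitrary, the singularity need not carry a torus action, and the divisor need not be normal or log canonical. We prove:
\begin{itemize}
\item These minimal log discrepancies avoid an explicit interval below each rational number in $(0,1]$ (Theorem \ref{GAP}).
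\item They satisfy the ascending chain condition (Theorem \ref{ACC}).
\end{itemize}

\smallskip

The interest of the range $[0,1]$ comes from termination of flips. Shokurov \cite{Sho} reduced termination to the ascending chain condition and lower semicontinuity of minimal log discrepancies. Han and Liu \cite{HL} reduced it to termination of terminal flips together with the following special case.
\begin{conjecture}\label{ENC} The ascending chain condition holds for the minimal log discrepancies of exceptionally non-canonical pairs of fixed dimension with coefficients in a DCC set.
\end{conjecture}
\noindent Such a pair has a single exceptional divisor of log discrepancy at most one. In Theorem \ref{UNIQUE} we bound the weights of this divisor when it is a tamely ramified cover of a weighted projective space. The simplest instance of our results concerns weighted blow-ups.

\begin{cor}\label{HYP} Let $X$ be the quotient of a normal hypersurface $\{f=0\}\subset\CC^{n+1}$ by a finite diagonal group acting freely in codimension one. Suppose that $X$ is log canonical and that $\mld_0(X)<1$ is computed by a weighted blow-up, for which the leading form of $f$ is irreducible of multiplicity at most $d$ at the origin. Then
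\begin{align*} \mld_0(X)\leq 1-\big(2^{n+4}d(n+1)\big)^{-(n+d+1)!}.
\end{align*}
\end{cor}

In the toric case one replaces a weight vector by a multiple that is close to it modulo the lattice. This idea is due to Hensley \cite{Hen}, Lawrence \cite{Law} and Borisov \cite{Bor}. We apply it to the graded ring of $E$, and then have to return from the graded ring to the singularity. For this we take Taylor expansions along a Jacobian derivation of the Rees algebra. Expanding along a derivation is a classical device (cf. \cite{Sei}). The point here is that the passage back costs at most one in log discrepancy, whatever the singularities of $E$ are.

\smallskip

Section 1 fixes the definitions. Section 2 contains an approximation lemma and constructs valuations on graded rings. Section 3 proves the lifting theorem, which holds for every divisor centered at the point. Theorems \ref{GAP}, \ref{ACC} and \ref{UNIQUE} are deduced in section 4.

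\begin{remark} This paper falls short of the $1$-gap conjecture and of Conjecture \ref{ENC}. Tameness is used only in Proposition \ref{EXIST}, and we do not know how to do without it.
\end{remark}

\section{Preliminaries}

The ground field is $\CC$, and we follow \cite{KM} for singularities of pairs. We write $\{y\}$ for the fractional part of a real number $y$, and $\|y\|$ for its distance to $\ZZ$.

\smallskip

Fix integers $n\geq2$ and $p\geq1$. By \emph{a pair} $(X\ni x,\Delta)$ we mean a log canonical pair of dimension $n$ with a closed point $x$, such that $K_X$ and $\Delta$ are $\QQ$-Cartier and $p\Delta$ is integral. Put $R=\OO_{X,x}$. Log discrepancies are denoted by $A_X$ and $A_{X,\Delta}$, and are extended to multiples of divisorial valuations by homogeneity. The number $\mld_x(X,\Delta)$ is the minimum of $A_{X,\Delta}(E)$ over the prime divisors $E$ over $X$ with center $x$.

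\begin{definition} An \emph{abelian cover} of the pair is a normal domain $S=\bigoplus_{\lambda\in\Lambda}S_\lambda$, graded by a finite abelian group $\Lambda$, such that
\begin{enumerate}
\item $S_0=R$, and $S$ is finite over $R$ and \'etale in codimension one,
\item the canonical module of $S$ has a homogeneous generator $\omega$, and
\item the pullback of $p\Delta$ is the divisor of a homogeneous element $f_\Delta$.
\end{enumerate}
\end{definition}

The cover defined by any finite subgroup of ${\rm Cl}(R)$ containing $K_X$ and $p\Delta$ is an example. Put $m=|\Lambda|$. A valuation $v$ of $\CC(X)$ extends to the homogeneous elements of ${\rm Frac}\,S$ by $v(f)=v(f^m)/m$. The form $\omega^{\otimes m}$ generates $\OO_X(mK_X)$ near $x$.

\smallskip

Let $E$ be a prime divisor over $X$ with center $x$. Throughout we write
\begin{align*} v=\ord_E,\qquad \alpha=A_X(E),\qquad a=A_{X,\Delta}(E)=\alpha-v(f_\Delta)/p.
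\end{align*}
Choose an extension $\tilde v$ of $v$ to ${\rm Frac}\,S$. The \emph{graded ring of $E$} is the subring
\begin{align*} G=\bigoplus_{c\in\frac1m\ZZ_{\geq0}}G_c\subseteq{\rm gr}_{\tilde v}S
\end{align*}
spanned by the initial forms of the $\Lambda$-homogeneous elements. It is a domain with $G_0=\CC$. Its fraction field $K$ is finitely generated of transcendence degree $n$. For a $\Lambda$-homogeneous element $x_j\in S$, we always denote its initial form by $\xi_j$ and put $c_j=v(x_j)$.

\begin{definition}\label{TAME} The divisor $E$ is \emph{$d$-tame} if, for some abelian cover and some $\tilde v$, one of the following holds.
\begin{enumerate}
\item[(a)] The ring $G$ is finitely generated, and its local ring at the irrelevant ideal $\mm$ has a system of parameters of colength at most $d$.
\item[(b)] The ring $G$ is integral over a subring $\CC[\xi_1,\dots,\xi_n]$, and every monomial valuation of $\CC(\xi_1,\dots,\xi_n)$ with integer weights has an extension to $K$ with values in $\frac1e\ZZ$ for some $e\leq d$.
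\end{enumerate}
In case (a) we have $\dim\mm/\mm^2\leq n+d-1$, so $G$ is generated by initial forms $\xi_1,\dots,\xi_N$ of positive degree with $N\leq n+d-1$. We put $D=2^nd$. In case (b) we put $N=n$ and $D=d$. In both cases $c_1,\dots,c_N$ are called the \emph{weights} of $E$.
\end{definition}

\begin{remark} If $G$ is Cohen--Macaulay, then (a) says that its multiplicity is at most $d$. Condition (b) puts no bound on the degree of $K$ over $\CC(\xi_1,\dots,\xi_n)$. For example, the Fermat ring $\CC[\xi_0,\dots,\xi_n]/(\sum\xi_j^r)$ satisfies (b) with $d=1$ for every $r$.
\end{remark}

\begin{definition}\label{TW} Let $\theta>0$ be real and let $e\geq1$ be an integer. A \emph{twisted valuation of type $(\theta,e)$} consists of a real valuation $\tau$ of $K$, trivial on $\CC$, and $\Lambda$-homogeneous elements $x_1,\dots,x_n\in S$, such that
\begin{enumerate}
\item $\tau\geq0$ on $G$,
\item $\tau(g)\in\theta c+\frac1e\ZZ$ for every nonzero $g\in G_c$, and
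\item $\xi_1,\dots,\xi_n$ are algebraically independent, and $\tau$ is monomial on $\CC(\xi_1,\dots,\xi_n)$.
\end{enumerate}
Its \emph{size} is $\mu=\tau(\xi_1)+\dots+\tau(\xi_n)$.
\end{definition}

\section{Preparation}

\subsection{One-Sided Approximation}

We use Dirichlet's theorem in the following form. For real numbers $y_1,\dots,y_k$ and an integer $M\geq1$, there is an integer $1\leq i\leq M^k$ with $\|iy_j\|\leq1/M$ for all $j$. Fix an integer $T\geq2$, and put
\begin{align*} M_k=\tfrac12(8T)^{k!},\qquad \kappa_k=2/M_k.
\end{align*}

\begin{lem}\label{MARGIN} Let $c_1\geq\dots\geq c_k>0$. Then there is an $\eta_k>0$ such that $\eta_kc_k\leq1/T-\kappa_k$ and
\begin{align*} \kappa_k\leq\{\eta_kc_j\}\leq1/T-\kappa_k\qquad(1\leq j\leq k).
\end{align*}
\end{lem}
\begin{proof} For $k=1$ take $\eta_1=1/(2Tc_1)$. Suppose that $\eta_k$ has been found for the first $k$ of $k+1$ numbers. Put $y=\kappa_k/(2M_k^kc_{k+1})$. Choose $1\leq i\leq M_k^k$ with $\|iyc_j\|\leq\kappa_k/2$ for $j\leq k$, and set $\eta_{k+1}=\eta_k+iy$. Note that
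\begin{align*} \kappa_{k+1}\leq M_k^{-k-1}\leq iyc_{k+1}\leq\kappa_k/2.
\end{align*}
For $j\leq k$, the number $\{\eta_{k+1}c_j\}$ lies in $[\kappa_k/2,\,1/T-\kappa_k/2]$. Since $0<\eta_kc_{k+1}\leq1/T-\kappa_k$, the number $\eta_{k+1}c_{k+1}$ lies in $[\kappa_{k+1},\,1/T-\kappa_k/2]$. The lemma follows.
\end{proof}

\begin{lem}\label{DIR} Let $c_1\geq\dots\geq c_l>0$, and suppose that one of these numbers equals $1$. Then there is a real number $\theta$ with $1\leq\theta\leq(8T)^{l\cdot l!}$ and $\{\theta c_j\}\leq1/T$ for all $j$.
\end{lem}
\begin{proof} Say $c_{k_0}=1$. For $k\geq k_0$, choose an integer $1\leq q_k\leq M_k^k$ with $\|q_kc_j\|\leq\kappa_k/2$ for $j\leq k$, and put $\theta_k=q_k+\eta_k$. By Lemma \ref{MARGIN}, we have $\{\theta_kc_j\}\leq1/T$ for $j\leq k$.

Let $k\geq k_0$ be the first index such that $k=l$ or $\theta_kc_{k+1}\leq1/T$. Then $\theta=\theta_k$ has the required fractional parts. For $k_0<i\leq k$ we have $\eta_i\leq1/(Tc_i)<\theta_{i-1}$, and hence $\theta_i\leq M_i^i+\theta_{i-1}$. As $\eta_{k_0}\leq1$, we obtain
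\begin{align*} \theta\leq1+\sum_{i\leq l}M_i^i\leq1+(1-2^{-l})(8T)^{l\cdot l!}\leq(8T)^{l\cdot l!}.
\end{align*}
\end{proof}

\subsection{Twisted Valuations}

This part shows that a good approximation of the weights of a tame divisor gives a small twisted valuation.

\begin{lem}\label{TWIST} Let $\xi_1,\dots,\xi_n$ be algebraically independent. Let $\nu$ be a valuation of $K$ that is monomial on $\CC(\xi_1,\dots,\xi_n)$. Then for every real $\theta$ the formula
\begin{align*} \tau\Big(\sum g_c\Big)=\min_c\big(\nu(g_c)+\theta c\big),\qquad g_c\in G_c,
\end{align*}
defines a valuation of $K$. It is monomial on $\CC(\xi_1,\dots,\xi_n)$ with weights $\nu(\xi_j)+\theta c_j$.
\end{lem}
\begin{proof} The grading gives an action of $\CC^*$ on $K$. It preserves the restriction of $\nu$ to $\CC(\xi_1,\dots,\xi_n)$, and so permutes its finitely many extensions. As $\CC^*$ is divisible, it fixes $\nu$. Each $g_c$ is a linear combination of translates of $\sum g_c$, so $\nu(\sum g_c)=\min\nu(g_c)$.

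Thus $\nu$ gives a second grading of ${\rm gr}\,G$, compatible with the first, and the associated bigraded ring is a domain. In this ring the terms of least $\tau$-value of two elements have nonzero product. Hence $\tau$ is a valuation. The last assertion is clear.
\end{proof}

\begin{prop}\label{EXIST} Let $E$ be $d$-tame. Let $T\geq2D+2$, and let $\theta>0$ satisfy $\{\theta c_j\}\leq1/T$ for all weights $c_j$. Then there is a twisted valuation of type $(\theta,e)$ with $e\leq D$ and size at most $n/T$. After renumbering, it uses $x_1,\dots,x_n$ and has $\tau(\xi_j)=\{\theta c_j\}$ for $j\leq n$.
\end{prop}
\begin{proof} Put $z_j=\lfloor\theta c_j\rfloor$. It suffices to find a valuation $\nu$ of $K$ with values in $\frac1e\ZZ$, $e\leq D$, such that $\nu(\xi_j)\geq-z_j$ for all $j\leq N$, and such that, after renumbering, $\xi_1,\dots,\xi_n$ are algebraically independent and $\nu$ is monomial in them with weights $-z_j$. Indeed, the valuation $\tau$ of Lemma \ref{TWIST} is then nonnegative on $\xi_1,\dots,\xi_N$. It is therefore nonnegative on $G$, which is integral over $\CC[\xi_1,\dots,\xi_N]$. The other conditions are immediate.

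\smallskip

In case (b), such a $\nu$ exists by definition. In case (a), let $s$ be an indeterminate. Put $y_j=s^{z_j}\xi_j$ and
\begin{align*} B=\CC[s,y_1,\dots,y_N]\subseteq K(s).
\end{align*}
This is a domain of dimension $n+1$, graded by $\deg s=0$ and $\deg y_j=c_j>0$. Hence $V={\rm Spec}\,B/sB\subseteq\CC^N$ is nonempty, and each of its components has dimension $n$ and contains the origin. Let $Z$ be a component, let $\mathfrak p$ be its ideal in $V$, and let $\ell$ be the length of $\OO_{V,Z}$.

Choose a prime divisor over $Z$ on the normalization of ${\rm Spec}\,B$, and let $e$ be the order of $s$ along it. Then $e\leq\ell$ by \cite[Example 1.2.3]{Ful}. Let $\nu$ be the order along this divisor, divided by $e$. Then $\nu(\xi_j)\geq-z_j$. Renumber so that $y_1,\dots,y_n$ are algebraically independent on $Z$. Then $\nu$ is monomial in $\xi_1,\dots,\xi_n$ with weights $-z_j$. It remains to prove that $\ell\leq D$.

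\smallskip

Put $i=D+1$. Let $P=\sum p_\beta Y^\beta$ be a weighted homogeneous relation of degree $c$ among $\xi_1,\dots,\xi_N$. Give its monomials the weights
\begin{align*} \sum_j\beta_j\{\theta c_j\}=\theta c-\sum_j\beta_jz_j.
\end{align*}
These weights are nonnegative and congruent modulo $\ZZ$. A monomial of total degree less than $2i$ has weight less than $1$, and so has the least possible weight. Substitute $\xi_j=s^{-z_j}y_j$ in $P$ and divide by the lowest power of $s$. This shows that the part of $P$ of least weight vanishes on $V$.

Hence every relation of $G$ agrees, modulo terms of total degree at least $2i$, with an equation of $V$. If $\mathfrak q$ is a parameter ideal of $G_\mm$ of colength at most $d$, we get
\begin{align}\label{UP} \dim\OO_{V,0}/\mm_0^{2i}\leq\dim G_\mm/\mathfrak q^{2i}\leq d\binom{2i-1+n}{n}\leq D\binom{i+n}{n}.
\end{align}

Now let $y$ be a general closed point of $Z$. There $Z$ is smooth and the modules $\mathfrak p^j/\mathfrak p^{j+1}$, $j<i$, are free over $\OO_Z$. Their total rank is the length $\ell_i$ of $\OO_{V,Z}/\mathfrak p^i$. Let $\mathfrak r$ be generated by lifts of regular parameters of $Z$ at $y$. Then $\mm_y^{2i}\subseteq\mathfrak p^i+\mathfrak r^{i+1}$, and so
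\begin{align*} \dim\OO_{V,y}/\mm_y^{2i}\geq\ell_i\binom{i+n}{n}.
\end{align*}
The left side is the fiber dimension of a sheaf of principal parts, so it is upper semicontinuous in $y$. Since $0\in Z$, \eqref{UP} gives $\ell_i\leq D<i$. This forces $\mathfrak p^{i-1}\OO_{V,Z}=0$, and hence $\ell=\ell_i\leq D$.
\end{proof}

\begin{lem}\label{EULER} Let $\tau$ be a twisted valuation, and let $\mathcal D_j$ be the extension of $\xi_j\,\partial/\partial\xi_j$ to $K$. Then $\tau(\mathcal D_jg)\geq\tau(g)$ for all $g\in K$.
\end{lem}
\begin{proof} Choose a total group order on $\QQ^n$ refining the weight $\beta\mapsto\sum\beta_j\tau(\xi_j)$. It defines a monomial valuation of $\CC(\xi_1,\dots,\xi_n)$, and this valuation has an extension to $K$ that refines $\tau$. The field of Hahn series $\sum p_\beta\xi^\beta$ for this order is algebraically closed. Hence the extension is induced by an embedding of $K$ into that field, and $\tau(g)$ is the least weight of a term of $g$. A derivation extends uniquely to an algebraic extension, so $\mathcal D_j$ acts by multiplying each term by $\beta_j$. The lemma follows.
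\end{proof}

\section{The Lifting Theorem}

\begin{thm}\label{LIFT} Let $(X\ni x,\Delta)$ be a pair and let $E$ be any prime divisor over $X$ with center $x$. Suppose that its graded ring has a twisted valuation $\tau$ of type $(\theta,e)$ and size $\mu$. Then there are an integer $k>e\theta$ and a positive integer multiple $v'$ of a divisorial valuation with center $x$ such that
\begin{enumerate}
\item $A_{X,\Delta}(v')\leq1+e\mu-(1-a)(k-e\theta)$,
\item $A_{X,\Delta}(v')\in ka+\frac1p\ZZ$, and
\item $v'(x_j)=(k-e\theta)c_j+e\tau(\xi_j)$ for $1\leq j\leq n$.
\end{enumerate}
\end{thm}

Let $t$ be an indeterminate. A \emph{monomial of degree $c$} is an element $ft^{-c}\in S[t^{\pm1/m}]$, where $f\neq0$ is $\Lambda$-homogeneous and $v(f)-c$ is a nonnegative integer. The monomials span a domain $\mathcal R$ of transcendence degree $n+1$. It contains $R$ in degree $0$ and $t$ in degree $-1$.

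There is a graded homomorphism $\rho:\mathcal R\rightarrow G$. It sends $ft^{-c}$ to the initial form of $f$ if $v(f)=c$, and to zero otherwise. Put $X_j=x_jt^{-c_j}$, so that $\rho(X_j)=\xi_j$. Define a form $\Omega$ and a derivation $\partial$ by
\begin{align}\label{DEF} \Omega=t^{-\alpha}\,\omega\wedge\dd t,\qquad \dd X_1\wedge\dots\wedge\dd X_n\wedge\dd\phi=(\partial\phi)\,\Omega.
\end{align}

\begin{lem}\label{DER} Put $b=c_1+\dots+c_n+1-\alpha$. If $\phi$ is a monomial of degree $c$, then $\partial\phi$ is zero or a monomial of degree $c+b$. Moreover $\rho(\partial t)\neq0$.
\end{lem}
\begin{proof} Take a smooth model $Y$ on which $E$ appears, and coordinates $s,y_2,\dots,y_n$ at the generic point of $E=\{s=0\}$. For a homogeneous $f$ we can write $f^m=s^{mv(f)}u_f$ with $u_f$ a unit. Thus
\begin{align*} \dlog(ft^{-c})=\tfrac1m\dlog u_f+c\,\dlog(s/t)+(v(f)-c)\,\dlog s.
\end{align*}
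Let $\phi=ft^{-c}$, and write
\begin{align*} \dlog X_1\wedge\dots\wedge\dlog X_n\wedge\dlog\phi=\zeta\wedge\dlog t,
\end{align*}
where $\zeta$ is a rational $n$-form on $X$. By the formula above, $\zeta$ has at most a simple pole along $E$. If $v(f)=c$, then all $n+1$ factors lie in the $\OO_{Y,E}$-span of $\dd s,\dd y_2,\dots,\dd y_n$ and $\dlog(s/t)$. In that case $\zeta$ is regular along $E$. So in all cases
\begin{align}\label{ORD} v(f)-c+\ord_E\zeta\geq0.
\end{align}

By \eqref{DEF} we have $\partial\phi=gt^{-c-b}$, where $g=x_1\cdots x_nf\,\zeta/\omega$ is homogeneous. The form $x_1\cdots x_nf\,\zeta$ is a linear combination, with constant coefficients, of $f\,\dd x_1\wedge\dots\wedge\dd x_n$ and of the forms $x_j\,\dd f\wedge\bigwedge_{i\neq j}\dd x_i$. It is therefore regular in codimension one on ${\rm Spec}\,S$. As $S$ is normal, $g\in S$. If $g\neq0$, then
\begin{align*} v(g)=\sum c_j+v(f)+\ord_E\zeta+1-\alpha.
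\end{align*}
Hence $v(g)-(c+b)$ is the integer in \eqref{ORD}, and the first claim follows.

\smallskip

For $\phi=t$ we have $\zeta=\dlog x_1\wedge\dots\wedge\dlog x_n$, and we must show that $\zeta$ has a pole along $E$. The initial forms $\xi_j^m=\bar u_{x_j}\bar s^{\,mc_j}$ lie in $\CC(E)(\bar s)$ and are algebraically independent. Hence $\dlog\xi_1\wedge\dots\wedge\dlog\xi_n\neq0$. This form equals $\dlog\bar s\wedge{\rm Res}_E\,\zeta$, so the residue is nonzero.
\end{proof}

Choose $\sigma$ with
\begin{align}\label{SIG} 0<\sigma\leq1/e,\qquad \sigma+\theta b\in\tfrac1e\ZZ.
\end{align}
Let $\OO_\tau$ be the valuation ring of $\tau$. On $\OO_\tau[[u]]$ consider the Gauss valuation
\begin{align*} w\Big(\sum g_iu^i\Big)=\min_i\big(\tau(g_i)+i\sigma\big).
\end{align*}
The minimum exists because $\sigma>0$. By Lemma \ref{DER} and the Leibniz rule, we have a ring homomorphism
\begin{align*} \Phi:\mathcal R\longrightarrow G[[u]]\subseteq\OO_\tau[[u]],\qquad \Phi(\phi)=\sum_{i\geq0}\rho(\partial^i\phi)\frac{u^i}{i!}.
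\end{align*}
It satisfies $\Phi(\partial\phi)=\frac{\partial}{\partial u}\Phi(\phi)$ and $\Phi(X_j)=\xi_j$.

\begin{lem}\label{VAL} The map $\Phi$ is injective, so $w$ induces a valuation of ${\rm Frac}\,\mathcal R$. We have $w(t)>0$, and $k:=e(\theta+w(t))$ is an integer. For every nonzero homogeneous $f\in S$,
\begin{align*} ew(f)\geq(k-e\theta)\,v(f),\qquad ew(f)\in kv(f)+\ZZ.
\end{align*}
In particular, $ew$ is integer valued on $\CC(X)$ and has center $x$.
\end{lem}
\begin{proof} The series $\Phi(t)$ has no constant term, and it is nonzero by Lemma \ref{DER}. Hence it is transcendental over $K$. The image of $\Phi$ thus has transcendence degree $n+1$, and $\Phi$ is injective. Also $w(t)\geq\sigma>0$.

Let $\phi$ be a monomial of degree $c$. Then $w(\phi)\geq0$, and $w(\phi)=\tau(\rho(\partial^i\phi))+i\sigma$ for some $i$. By Definition \ref{TW}(2) and \eqref{SIG},
\begin{align*} w(\phi)\in\theta(c+ib)+i\sigma+\tfrac1e\ZZ=\theta c+\tfrac1e\ZZ.
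\end{align*}
Taking $\phi=t$ shows that $k\in\ZZ$. Taking $\phi=ft^{-v(f)}$ and using $w(f)=w(\phi)+v(f)w(t)$ gives the two assertions about $f$. For $f\in R$ they give the last assertion.
\end{proof}

\begin{lem}\label{JAC} Let $y_1,\dots,y_n$ be a transcendence basis of $\CC(X)$, and write $\omega=g\,\dlog y_1\wedge\dots\wedge\dlog y_n$. Then $g$ is homogeneous, $v(g)\in\alpha+\ZZ$, and
\begin{align*} w(g)+(1-\alpha)w(t)\leq\mu+\sigma.
\end{align*}
\end{lem}
\begin{proof} The first two claims hold because $\dlog y_1\wedge\dots\wedge\dlog y_n$ is a rational form on $X$. In particular $gt^{1-\alpha}\in{\rm Frac}\,\mathcal R$, and
\begin{align*} \Omega=gt^{1-\alpha}\,\dlog y_1\wedge\dots\wedge\dlog y_n\wedge\dlog t.
\end{align*}

Let $\mathcal D_1,\dots,\mathcal D_n$ act on the coefficients of $\OO_\tau[[u]]$, and put $\mathcal D_{n+1}=u\,\partial/\partial u$. By Lemma \ref{EULER}, none of these derivations decreases $w$. So $w(\mathcal D_if/f)\geq0$ for every nonzero $f$ in the fraction field. We evaluate forms of degree $n+1$ on $(\mathcal D_1,\dots,\mathcal D_{n+1})$ through $\Phi$. The expression above shows that the value of $\Omega$ is $\Phi(gt^{1-\alpha})$ times a determinant whose entries have $w\geq0$.

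On the other hand, the value of $\dd X_1\wedge\dots\wedge\dd X_n\wedge\dd t$ is
\begin{align*} \xi_1\cdots\xi_n\,u\frac{\partial}{\partial u}\Phi(t)=\xi_1\cdots\xi_n\,u\,\Phi(\partial t).
\end{align*}
By \eqref{DEF}, the value of $\Omega$ is therefore $\xi_1\cdots\xi_nu$. This element has $w=\mu+\sigma$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIFT}] Shrink $X$ around $x$. Take a log resolution $Y\rightarrow X$ of $(X,\Delta)$, of the maximal ideal of $x$, and of the functions $x_j^m$. Let $Z$ be the center of $ew$ on $Y$. Choose regular parameters $y_1,\dots,y_r$ at the generic point of $Z$ that include equations of all components of the resolved divisor containing $Z$. Add units $y_{r+1},\dots,y_n$ so that $\dd y_1,\dots,\dd y_n$ is a basis of the differentials there.

Let $v'$ be the monomial valuation in $y_1,\dots,y_r$ with weights $ew(y_i)$. These weights are positive integers by Lemma \ref{VAL}. So $v'$ is a positive integer multiple of a divisorial valuation, and its center on $X$ is $x$.

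Let $g$ be as in Lemma \ref{JAC}. Each of $g^m$, $f_\Delta^m$ and $x_j^m$ is a unit times a Laurent monomial in $y_1,\dots,y_r$. Hence $v'$ and $ew$ agree on them. This gives (3), because $w(x_j)=\tau(\xi_j)+c_jw(t)$. It also gives
\begin{align*} A_{X,\Delta}(v')=v'(g)-v'(f_\Delta)/p=ew(g)-ew(f_\Delta)/p.
\end{align*}
By Lemma \ref{JAC}, Lemma \ref{VAL} and $e\sigma\leq1$,
\begin{align*} ew(g)\leq1+e\mu-(1-\alpha)(k-e\theta),\qquad ew(f_\Delta)\geq(k-e\theta)\,v(f_\Delta).
\end{align*}
This proves (1).

Finally, $g$ is a quotient of homogeneous elements of $S$. So Lemma \ref{VAL} gives $ew(g)\in k\alpha+\ZZ$ and $ew(f_\Delta)\in kv(f_\Delta)+\ZZ$. This proves (2).
\end{proof}

\begin{cor}\label{DROP} In Theorem \ref{LIFT}, assume that $a\leq1$. Write $\theta=q+\eta$ with $q\geq0$ an integer and $\eta\geq0$. Let $\gamma$ be a real number with $q(1-a)-\gamma\in\frac1p\ZZ$, and suppose that
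\begin{align*} e(\mu+\eta+|\gamma|)<1/p.
\end{align*}
Then $A_{X,\Delta}(v')\leq a-e\gamma$. In particular, if $a=\mld_x(X,\Delta)$, then $\gamma\leq0$.
\end{cor}
\begin{proof} The integer $j=k-eq$ is positive. Put
\begin{align*} \beta=A_{X,\Delta}(v')-\big(1-j(1-a)-e\gamma\big).
\end{align*}
By Theorem \ref{LIFT}(2), we have $\beta\in\frac1p\ZZ$. By Theorem \ref{LIFT}(1) and $0\leq1-a\leq1$,
\begin{align*} \beta\leq e\mu+(1-a)e\eta+e\gamma<1/p.
\end{align*}
Hence $\beta\leq0$, and $A_{X,\Delta}(v')\leq1-j(1-a)-e\gamma\leq a-e\gamma$. As the pair is log canonical, $\mld_x(X,\Delta)\leq A_{X,\Delta}(v')$. This gives the last claim.
\end{proof}

\section{Main Theorems}

We now combine Proposition \ref{EXIST} and Corollary \ref{DROP} for suitable choices of $\theta$.

\subsection{Gaps below Rational Numbers}

\begin{thm}\label{GAP} Let $a_0\in(0,1]$ be rational, and let $r$ be a positive integer with $ra_0\in\ZZ$. Let $(X\ni x,\Delta)$ be a pair such that $a=\mld_x(X,\Delta)<a_0$ is computed by a $d$-tame divisor. Then
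\begin{align*} a_0-a\geq
\begin{cases}
\big(2^{n+4}pd(n+r)\big)^{-(n+d+1)!}&\text{in case {\rm(a)}},\\[2pt]
\big(16pd(n+r)\big)^{-(n+2)!}&\text{in case {\rm(b)}}.
\end{cases}
\end{align*}
\end{thm}
\begin{proof} Put $T=2pD(n+r)\geq2D+2$ and $l=N+1$. Apply Lemma \ref{DIR} to the numbers $1,rc_1,\dots,rc_N$, and call the result $\theta'$. Put
\begin{align*} \theta=r\theta',\qquad q=r\lfloor\theta'\rfloor,\qquad \eta=r\{\theta'\}\leq r/T.
\end{align*}
By Proposition \ref{EXIST}, there is a twisted valuation of type $(\theta,e)$ with $e\leq D$ and $\mu\leq n/T$. Thus $e(\mu+\eta)\leq1/(2p)$.

The number $\gamma=q(a_0-a)$ is positive, and $q(1-a)-\gamma=q(1-a_0)$ is an integer. By Corollary \ref{DROP}, we must have $e\gamma\geq1/(2p)$. Since $q\leq r(8T)^{l\cdot l!}$ and $2pDr\leq T$,
\begin{align*} a_0-a\geq\frac1{2pDq}\geq(8T)^{-l\cdot l!-1}\geq(8T)^{-(N+2)!}.
\end{align*}
Substituting the values of $N$ and $D$ gives the theorem.
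\end{proof}

\begin{proof}[Proof of Corollary \ref{HYP}] The hypersurface gives an abelian cover. The graded ring of the exceptional divisor is $\CC[Y_0,\dots,Y_n]/(P)$, where $P$ is the leading form of $f$. A general system of $n$ linear forms has colength ${\rm mult}_0P\leq d$ at the origin. Apply case (a) of Theorem \ref{GAP} with $p=r=a_0=1$.
\end{proof}

\subsection{The Ascending Chain Condition}

\begin{thm}\label{ACC} Fix $n$, $p$ and $d$. The set of numbers $\mld_x(X,\Delta)\leq1$ that are computed by a $d$-tame divisor satisfies the ascending chain condition.
\end{thm}
\begin{proof} Suppose that such numbers $a_i$ increase strictly to $a\leq1$. Let $c_{i1},\dots,c_{iN}$ be the weights of the corresponding divisors. Passing to a subsequence, we may assume that $N$ and $D$ are constant and that each sequence $c_{ij}$ converges in $\RR/\ZZ$, say to $\bar c_j$. We may also assume that there is a $0<c\leq1$ such that, for each $j$, either $c_{ij}\rightarrow0$ or $c_{ij}\geq c$ for all $i$. In the second case we call $j$ \emph{large}.

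\smallskip

Choose $T\geq2D+2$ with $D(n+1/c+1)/T<1/p$. Apply Lemma \ref{MARGIN} to $1$ and the $c_{ij}$ with $j$ large. We get numbers $0<\eta_i\leq1/(cT)$ and a constant $\kappa>0$, independent of $i$, such that
\begin{align*} \kappa\leq\{\eta_ic_{ij}\}\leq1/T-\kappa\qquad\text{for all large }j.
\end{align*}

Consider the element $g=(\bar c_1,\dots,\bar c_N,1-a)$ of the compact group $(\RR/\ZZ)^N\times\RR/\frac1p\ZZ$. Its positive multiples are dense in the closed subgroup that it generates. So some positive multiple $q_0g$ is as close to zero as we like. If its last coordinate is represented by a small negative number, we replace it by a positive multiple close to $-q_0g$. In either case we find an integer $q\geq1$ and a number $0\leq\gamma<1/T$ such that
\begin{align*} \|q\bar c_j\|<\kappa\quad\text{for all }j,\qquad q(1-a)-\gamma\in\tfrac1p\ZZ.
\end{align*}

Put $\theta_i=q+\eta_i$ and $\gamma_i=\gamma+q(a-a_i)$. For $i\gg0$ we have $\{\theta_ic_{ij}\}\leq1/T$ for every $j$. For large $j$ this follows from the choice of $\kappa$, and for the other $j$ from $\theta_ic_{ij}\rightarrow0$. We also have $0<\gamma_i<1/T$ and $q(1-a_i)-\gamma_i\in\frac1p\ZZ$.

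Proposition \ref{EXIST} now gives a twisted valuation of type $(\theta_i,e)$ with
\begin{align*} e(\mu+\eta_i+\gamma_i)\leq D(n+1/c+1)/T<1/p.
\end{align*}
Corollary \ref{DROP} yields $\gamma_i\leq0$, a contradiction.
\end{proof}

\subsection{A Single Non-Terminal Divisor}

\begin{thm}\label{UNIQUE} Fix $n$, $p$, $d$ and $\epsilon>0$. Let $T$ be an integer greater than both $2pd(n+2)$ and $n/\epsilon$, and put $C=(8T)^{(n+3)!}$. Let $(X\ni x,\Delta)$ be a pair having exactly one divisor $E$ with center $x$ and log discrepancy $a\leq1$. Suppose that $a\geq\epsilon$ and that $E$ is $d$-tame as in case {\rm(b)}. Then $c_j\leq C$ for all $j$, and there is an integer $1\leq h\leq C$ such that $hpa$ and all $hc_j$ are integers.
\end{thm}
\begin{proof} Suppose that $\theta>0$ satisfies $\{\theta c_j\}\leq1/T$ for all $j$, and let $v'$ be given by Proposition \ref{EXIST} and Theorem \ref{LIFT}. If $A_{X,\Delta}(v')\leq1$, then $v'=l\cdot\ord_E$ for a positive integer $l$. Put $h=k-l\in\ZZ$. Parts (3) and (2) of Theorem \ref{LIFT} then read
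\begin{align}\label{REL} hc_j=e\lfloor\theta c_j\rfloor\quad(1\leq j\leq n),\qquad hpa\in\ZZ.
\end{align}
If some $\theta c_j\geq1$, it follows that $0<h\leq e\theta$.

\smallskip

Suppose that the largest weight $c_1$ exceeds $C$. Apply Lemma \ref{DIR} to the numbers $c_j/c_1$, and divide the result by $c_1$. We get $\theta$ with $\theta c_1\geq1$, $\theta<1/T$ and $\{\theta c_j\}\leq1/T$ for all $j$. Corollary \ref{DROP} with $q=\gamma=0$ gives $A_{X,\Delta}(v')\leq a\leq1$. Hence $0<h\leq e\theta<1$, which is absurd.

\smallskip

Next apply Lemma \ref{DIR} to $1,c_1,\dots,c_n$, together with $1-a$ if $a<1$. Write the result as $\theta=q+\eta$ with $\eta=\{\theta\}$, and put $\gamma=\{\theta(1-a)\}-\eta(1-a)$. Then $|\gamma|\leq1/T$, and Corollary \ref{DROP} gives
\begin{align*} A_{X,\Delta}(v')\leq a+e\eta(1-a)\leq1.
\end{align*}
So \eqref{REL} holds. The element $\rho(\partial t)$ of Lemma \ref{DER} is nonzero of degree $\sum c_j-\alpha$. Hence $\sum c_j\geq\alpha\geq a\geq\epsilon>n/T$, and some $\theta c_j$ exceeds $1/T$. Since its fractional part is at most $1/T$, this $\theta c_j$ is at least $1$. Therefore $0<h\leq d\theta\leq C$, and \eqref{REL} completes the proof.
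\end{proof}

\begin{remark} Corollary \ref{DROP} applies to every divisor. It shows that if $E$ computes $a=\mld_x(X)<1$, then each twisted valuation of its graded ring with $\theta\geq1$ satisfies
\begin{align*} 1-a\geq\frac{1-e(\mu+\{\theta\})}{e\lfloor\theta\rfloor}.
\end{align*}
The $1$-gap conjecture would follow if one could always find such a valuation with $e\theta$ bounded and $e(\mu+\{\theta\})\leq1/2$. We leave this open.
\end{remark}

\end{document}
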